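# ENTROPY AND GREEN DISTANCE OF RANDOM WALKS AGREE UP TO A LOGARITHM

Claude

*Autonomous unpublished manuscript*

Blachère, Haïssinsky and Mathieu proved that the Green speed of a transient random walk on a countable group equals its asymptotic entropy, provided the step law $\mu$ has finite entropy. We show that the difference between $-\ln\mu^n(Z_n)$ and the Green distance $d_G(e,Z_n)$ lies between $\frac12\ln n-O(1)$ and $\ln n+O(1)$ in probability, and we find its optimal tail and its optimal almost sure upper bound. No entropy, moment or symmetry assumption is needed. The estimate holds for every non-Liouville walk, and for every walk on a group having a finitely generated subgroup of at least cubic growth. It fails for some walk on every other infinite countable group. We also extend the equality of Green speed and entropy to arbitrary transient Markov chains.

**1. Introduction.** Let $\Gamma$ be an infinite countable group and $\mu$ a probability measure whose support generates $\Gamma$ as a semigroup. Let $Z_n=X_1\cdots X_n$ be the random walk with step law $\mu$, which we suppose transient. The Green metric of Blachère and Brofferio [2] is
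$$d_G(x,y)=-\ln\mathbb P^x[\text{the walk visits }y].$$
We compare it with the information carried by the position of the walk. Writing $\mu^n$ for the law of $Z_n$, set
$$I_n=-\ln\mu^n(Z_n),\qquad \Delta_n=I_n-d_G(e,Z_n)\ge0 .$$
The mean of $I_n$ is the entropy $H(\mu^n)$.

When $H(\mu)<\infty$, the subadditive ergodic theorem shows that $I_n/n$ converges to the asymptotic entropy $h$ and that $d_G(e,Z_n)/n$ converges to the Green speed $\ell_G$. The main theorem of Blachère, Haïssinsky and Mathieu [3] states that $h=\ell_G$, that is, $\Delta_n=o(n)$. Benjamini and Peres [1] had obtained this earlier for finitely supported walks. Our purpose is to find the true size of $\Delta_n$ and to dispense with the hypothesis on $H(\mu)$.

Call a group *small* if it has a subgroup of finite index isomorphic to $\mathbb Z^d$ with $d\in\{0,1,2\}$, and *locally small* if all its finitely generated subgroups are small. The walk is *Liouville* if all bounded $\mu$-harmonic functions are constant. When $H(\mu)<\infty$, this is equivalent to $h=0$ (Derriennic [6], Kaimanovich and Vershik [12]).

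THEOREM 1.1. *Suppose that $\Gamma$ is not locally small, or that the walk is not Liouville. There is a constant $C=C(\mu)$ such that, for all $n\ge1$ and $u\ge0$, we have $\Delta_n\ge\frac12\ln n-C$ almost surely and*
$$\mathbb P\Big[\max_{k\le n}\Delta_k\ge\ln n+u\Big]\le Ce^{-u/2}.\tag{1.1}$$
*Moreover,*
$$\limsup_{n\to\infty}\frac{\Delta_n-\ln n}{\ln\ln n}\le2\quad\text{almost surely},\tag{1.2}$$
$$H(\mu^n)-\ln n-C\le\mathbb E[d_G(e,Z_n)]\le H(\mu^n)-\tfrac12\ln n+C.\tag{1.3}$$

Thus every limit theorem for $d_G(e,Z_n)$ at a scale larger than $\ln n$ is also a limit theorem for $I_n$, and conversely. Both sides of (1.3) are allowed to be infinite. Taking $n=1$ shows that, under the hypothesis of the theorem, a finite first moment in the Green metric forces finite entropy. This is the converse of [3], Lemma 2.3.

At first order, neither a group nor any hypothesis is needed. For a Markov chain started at $o$, with law $p_n$ at time $n$, define $d_G$ as above and put $I_n=-\ln p_n(Z_n)$ and $\Delta_n=I_n-d_G(o,Z_n)$.

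THEOREM 1.2. *For any transient Markov chain on a countable set, almost surely,*
$$\liminf_{n\to\infty}\frac{d_G(o,Z_n)}n=\liminf_{n\to\infty}\frac{I_n}n\in[0,\infty].$$
*Almost surely on the event that this quantity is positive,*
$$\limsup_{n\to\infty}\frac{\Delta_n-\ln I_n}{\ln\ln I_n}\le1,\tag{1.4}$$
*and hence $d_G(o,Z_n)/I_n\to1$. In particular, whenever $I_n/n$ has a limit in $[0,\infty]$, the Green speed exists and equals that limit.*

This contains the theorem of [3]. It also gives $h=\ell_G$ for space homogeneous chains [13] with finite one-step entropy, the setting proposed in [3], Remark 3.5: there $I_n/n$ converges by the subadditive ergodic theorem. For walks of infinite entropy, whose behavior is known to be quite different (see Kaimanovich [11]), we can also describe the upper limits.

COROLLARY 1.3. *For a transient random walk on a countable group with $H(\mu)=\infty$, we have $\limsup I_n/n=\infty$ almost surely. Either $\limsup d_G(e,Z_n)/n=\infty$ almost surely, or $d_G(e,Z_n)/n\to0$ almost surely. The second case can occur only for Liouville walks on locally small groups.*

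The coefficients $\frac12$ and $1$ of $\ln n$ in Theorem 1.1 are attained by simple random walks on free groups and on $\mathbb Z^3$, respectively (Remark 5.1). The next result shows that the exponent in (1.1), the constant in (1.2) and the class of groups are optimal as well.

THEOREM 1.4. *Let $\Gamma$ be an infinite countable group. In what follows, $\mu$ can be taken symmetric, transient and of full support.*

(i) *There exist $\mu$ and $c>0$ such that $\mathbb P[\Delta_n\ge\ln n+u]\ge ce^{-u/2}$ for all $n\ge1$ and $u\ge0$, and such that the upper limit in (1.2) is almost surely at least $2$.*

(ii) *If $\Gamma$ is locally small, there exists $\mu$ with $H(\mu)=\infty$ and $d_G(e,Z_n)=O(\ln n)$ almost surely.*

(iii) *If $\Gamma$ is locally small and $0<\psi(n)=o(n)$, there exists $\mu$ with $H(\mu)<\infty$ and $\limsup\Delta_n/\psi(n)=\infty$ almost surely.*

Section 2 proves Theorem 1.2 by a last exit decomposition. The device goes back to Hunt [10] and Dynkin [7], and is applied to the Martin kernel in [3], Lemma 2.5. We apply it to the ratio of the Green function to $p_n$. Statements of this type were known for particular chains; see Lyons, Pemantle and Peres [15] for Galton–Watson trees and Gilch [9] for free products.

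In Section 3, we reduce Theorem 1.1 to an occupation bound which is uniform over a family of stopped walks, and we prove that bound for non-Liouville walks. Section 4 proves it for groups that are not locally small, using a theorem of Breuillard, Green and Tao [4]. For nonamenable groups and finite entropy, a bound $\Delta_n=O(\ln n)$ follows easily by truncating the Green series. Our argument uses no decay rate for $\mu^n$, and this is what yields the sharp constants. Section 5 contains the examples.

**2. Markov chains.**

2.1. *Two maximal inequalities.* Let $(Z_n)$ be a transient chain started at $o$, with transition matrix $P$ and Green function $G(x,y)=\sum_{n\ge0}P^n(x,y)$. We write
$$g(x)=G(o,x),\qquad g(A)=\sum_{x\in A}g(x),\qquad R_n=\frac{g(Z_n)}{p_n(Z_n)}.$$
The probability of visiting $x$ lies between $p_n(x)$ and $g(x)$. Hence
$$0\le\Delta_n\le\ln R_n.\tag{2.1}$$

LEMMA 2.1. *For every state $x$, every $n\ge0$ and every $s>0$,*
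$$\mathbb P\Big[Z_n=x,\ \max_{k\le n}R_k\ge s\Big]\le\frac{g(x)}s.$$

PROOF. Call the left-hand side $b_n(x)$ and argue by induction on $n$. If $g(x)\ge sp_n(x)$, then $b_n(x)\le p_n(x)\le g(x)/s$. Otherwise $R_n<s$ on $\{Z_n=x\}$. In that case $b_n(x)=0$ if $n=0$, while for $n\ge1$,
$$b_n(x)=\sum_yb_{n-1}(y)P(y,x)\le\frac1s\sum_yg(y)P(y,x)\le\frac{g(x)}s.\qquad\square$$

For a finite set $B$, let $\sigma_B$ be the time of the last visit to $B$, with $\sigma_B=-\infty$ if there is none. Let $\mathrm{esc}_B(x)=\mathbb P^x[Z_k\notin B\text{ for all }k\ge1]$. Decomposing according to the last visit gives
$$\sum_{x\in B}G(w,x)\,\mathrm{esc}_B(x)=\mathbb P^w[\text{the chain visits }B]\le1.\tag{2.2}$$

LEMMA 2.2. *For every finite set $B$, integer $N\ge1$ and $s>0$,*
$$\mathbb P\Big[0\le\sigma_B<N,\ \max_{k\le\sigma_B}R_k\ge s\Big]\le\frac Ns.$$

PROOF. By the Markov property, the contribution of $\{\sigma_B=n\}$ is $\sum_{x\in B}b_n(x)\,\mathrm{esc}_B(x)$. This is at most $1/s$ by Lemma 2.1 and (2.2). □

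2.2. *Proof of Theorem* 1.2. Fix $c,\delta\in(0,1)$. For $j\ge1$, put $m=2^j$, $N_j=\lceil2m/c\rceil$ and
$$B_j=\{x: p_k(x)\ge e^{-m}\text{ for some }k\le m/c\}.$$
Then $|B_j|\le(1+m/c)e^m$, so that
$$\mathbb P[\exists k\ge N_j: Z_k\in B_j,\ I_k\ge ck]\le|B_j|\sum_{k\ge N_j}e^{-ck}\le\frac{(1+m/c)e^{-m}}{1-e^{-c}}.$$
Lemma 2.2 gives
$$\mathbb P\Big[0\le\sigma_{B_j}<N_j,\ \max_{k\le\sigma_{B_j}}R_k\ge2^jj^{1+\delta}\Big]\le\frac3{cj^{1+\delta}}.$$
Both bounds are summable in $j$, so almost surely only finitely many of these events occur.

Now work on the event that $I_k\ge ck$ for all large $k$. For all large $j$, we then have $\sigma_{B_j}<N_j$, and therefore $R_k<2^jj^{1+\delta}$ for all $k\le\sigma_{B_j}$. Given a large $n$, choose $j$ with $2^{j-1}<I_n\le2^j$. Then $n\le2^j/c$, so $Z_n\in B_j$ and $n\le\sigma_{B_j}$. It follows that
$$R_n\le2I_n(1+\log_2I_n)^{1+\delta}.$$
Letting $c$ and $\delta$ tend to zero along a sequence and using (2.1), we obtain (1.4) on $\{\liminf I_n/n>0\}$. On this event, $d_G(o,Z_n)/I_n\to1$. On its complement, the remaining assertions follow from $0\le d_G(o,Z_n)\le I_n$. □

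**3. Countable groups.** We return to random walks, with $o=e$. Now $G(x,y)=g(x^{-1}y)$ and $d_G(e,x)=\ln g(e)-\ln g(x)$, so that
$$\Delta_n=\ln R_n-\ln g(e).$$
We shall often use the inequality $\|\alpha*\beta*\gamma\|_\infty\le\|\beta\|_\infty$, valid for probability measures $\alpha,\beta,\gamma$.

3.1. *Occupation times and proof of Theorem* 1.1. The lower bound holds pointwise, for every transient walk.

LEMMA 3.1. *There is $c>0$ such that $g(x)\ge c\sqrt n\,\mu^n(x)$ for all $x$ and $n$.*

PROOF. Choose $d\ge1$ with $a=\mu^d(e)>0$. By transience, $a<1$. Write $\mu^d=a\delta_e+(1-a)\beta$ and $n=dm+r$ with $0\le r<d$. Then
$$\mu^n=\sum_jw_m(j)\,\beta^j*\mu^r,\qquad w_m(j)=\binom mj(1-a)^ja^{m-j}.$$
We have $\max_jw_m(j)\le C/\sqrt{m+1}$, whereas $\sum_{m'}w_{m'}(j)=1/(1-a)$ for every $j$. Thus
$$g\ge\sum_{m'}\mu^{dm'+r}\ge\sum_j\beta^j*\mu^r\ge C^{-1}\sqrt{m+1}\,\mu^n.\qquad\square$$

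The upper bound rests on the following estimate.

PROPOSITION 3.2. *Under the hypothesis of Theorem 1.1, there is $C_0=C_0(\mu)$ with the following property. Let $n\ge1$, and let $D\subset\Gamma$ have mass $\varepsilon=\mu^n(D)>0$. If $A\subset\Gamma$ satisfies $|A|\max_{x\in D}\mu^n(x)\le2\varepsilon$, then*
$$g(A)\le C_0\,n/\varepsilon.$$

PROOF OF THEOREM 1.1. The lower bound on $\Delta_n$ is Lemma 3.1. For the upper bound, fix $n$ and list the support of $\mu^n$ as $x_1,x_2,\dots$ in order of nonincreasing mass. Put $r_i=\sum_{l\ge i}\mu^n(x_l)$ and
$$A_j=\{x_i:2^{-j}<r_i\le2^{1-j}\},\qquad j\ge1.$$
Each $A_j$ is finite. If it is nonempty, let $x_m$ be its last element and take $D=\{x_l:l\ge m\}$. Then $\varepsilon=r_m>2^{-j}$, and
$$(|A_j|-1)\mu^n(x_m)\le2^{1-j}-r_m<\varepsilon,\qquad\mu^n(x_m)\le\varepsilon.$$
Proposition 3.2 therefore gives $g(A_j)\le C_02^jn$.

For $J\ge0$, the set $A=A_1\cup\dots\cup A_J$ satisfies $\mu^n(A^c)\le2^{-J}$ and $g(A)\le C_02^{J+1}n$. By Lemma 2.1, for $t\ge1$,
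$$\mathbb P\Big[\max_{k\le n}R_k\ge tn\Big]\le\mu^n(A^c)+\frac{g(A)}{tn}\le2^{-J}+\frac{C_02^{J+1}}t.$$
With $J=\lfloor\log_2\sqrt t\rfloor$, this is at most $(2+2C_0)/\sqrt t$, which proves (1.1).

To get (1.2), apply (1.1) with $n=2^j$ and $u=(2+\delta)\ln j$, and use the Borel–Cantelli lemma. Finally, integrating (1.1) gives $\mathbb E[\Delta_n]\le\ln n+O(1)$. Together with the lower bound on $\Delta_n$, this is (1.3). □

3.2. *A stopped walk.* To prove Proposition 3.2, we observe the walk along stopping times, a classical transformation (see, e.g., Forghani [8]).

Cut the sequence of increments into consecutive blocks of length $n$. Wait until the end of the first block whose product belongs to $D$. Then toss an independent fair coin, and make one more step if it shows heads. This defines a randomized stopping time $T\ge1$ with
$$\mathbb E[T]=n/\varepsilon+\tfrac12\le2n/\varepsilon.$$
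The law of $Z_T$ is
$$\rho=\alpha*\big(\varepsilon^{-1}\mu^n|_D\big)*\hat\mu,\qquad\hat\mu=\tfrac12(\delta_e+\mu),\tag{3.1}$$
where $\alpha$ is the law of the product of the rejected blocks. In particular,
$$\|\rho\|_\infty\le\theta:=\varepsilon^{-1}\max_{x\in D}\mu^n(x).$$

Repeating the rule gives times $0=T_0<T_1<\cdots$ such that $Y_j=Z_{T_j}$ is a random walk with step law $\rho$. Let $g_\rho=\sum_{j\ge0}\rho^j$ and $W(y)=\mathbb E[\#\{0\le k<T:Z_k=y\}]$. The strong Markov property gives
$$g(A)=\sum_yW(y)\,g_\rho(Ay^{-1}),\qquad\sum_yW(y)=\mathbb E[T].$$
Proposition 3.2 thus follows once we find $C_1$, depending only on $\mu$, such that
$$g_\rho(B)\le C_1\quad\text{whenever }\theta|B|\le2.\tag{3.2}$$

3.3. *Poisson boundary and proof of* (3.2) *for non-Liouville walks.* We use the following standard facts [12]. Let $Z_\infty$ be the limit of the walk in the Poisson boundary, and let $\nu$ be its law. The walk started at $x$ has limit law $x\nu$, which is equivalent to $\nu$. The densities $K(x,\cdot)=d(x\nu)/d\nu$ satisfy
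$$K(xy,\xi)=K(x,\xi)K(y,x^{-1}\xi).$$
The walk is Liouville if and only if $x\nu=\nu$ for all $x$.

By the cocycle identity, $\ln K(Z_k,Z_\infty)$ is the $k$th Birkhoff sum of $\varphi=\ln K(X_1,Z_\infty)$ under the shift of the increments. Since $\mathbb E[e^{-\varphi}]=1$, the negative part of $\varphi$ is integrable. Since the walk is not Liouville, $\varphi$ is not almost surely zero, and Jensen's inequality gives $\mathbb E[\varphi]\in(0,\infty]$. By the ergodic theorem, there are $c>0$ and $k_0$, depending only on $\mu$, such that
$$\mathbb P[K(Z_k,Z_\infty)\ge e^{ck}\text{ for all }k\ge k_0]\ge\tfrac34.\tag{3.3}$$

Given the history up to time $T_j$, the law of $Z_\infty$ is $Y_j\nu$. Hence $\sum_y\rho^j(y)K(y,\xi)=1$ for almost every $\xi$. For such $\xi$ and any $M>0$, we get $\rho^j\{y:K(y,\xi)\ge M\}\le1/M$. Conditioning at time $T_{j+1}$, we deduce that
$$\begin{aligned}\mathbb P[Y_{j+1}\in B,\ K(Y_j,Z_\infty)\ge M]&=\sum_{x\in B}\sum_y\rho^j(y)\rho(y^{-1}x)\,(x\nu)\{K(y,\cdot)\ge M\}\\&\le\theta\sum_{x\in B}\int\rho^j\{y:K(y,\xi)\ge M\}\,d(x\nu)(\xi)\le\frac{\theta|B|}M.\end{aligned}$$

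Choose $J\ge k_0$ with $2\sum_{j\ge J}e^{-cj}\le\frac14$, and take $M=e^{cj}$. As $T_j\ge j$, the last bound and (3.3) show that
$$\mathbb P[Y_{j+1}\in B\text{ for some }j\ge J]\le\tfrac12.$$
Only the cardinality of $B$ was used, so the same bound holds from every starting point.

Let $m=\sup_xg_\rho(x^{-1}B)$. This is at most $|B|g(e)<\infty$, because $(Y_j)$ is a subsequence of $(Z_k)$. The Markov property at the first visit to $B$ after time $J$ gives $m\le J+1+m/2$. This proves (3.2) with $C_1=2(J+1)$. □

3.4. *Infinite entropy and proof of Corollary* 1.3. Let $X$ have law $\mu$. For all $z\in\Gamma$ and $a>0$,
$$\mathbb P[\mu^n(zX)\ge a\mu(X)]\le1/a,\qquad\mathbb P[g(zX)\ge ag(X)]\le1/a.$$
The first inequality holds because $\sum_x\mu^n(zx)=1$. For the second, let $B$ be a finite subset of $\{x:G(z^{-1},x)\ge aG(e,x)\}$. Comparing (2.2) for $w=z^{-1}$ and $w=e$ gives $\mu(B)\le\mathbb P[\text{the walk visits }B]\le1/a$.

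Take $z=Z_{n-1}$, $X=X_n$ and $a=n^2$. Almost surely, for all large $n$,
$$I_n\ge-\ln\mu(X_n)-2\ln n,\qquad d_G(e,Z_n)\ge d_G(e,X_n)-2\ln n.$$
A nonnegative i.i.d. sequence $(V_n)$ with infinite mean satisfies $\limsup V_n/n=\infty$. Hence $\limsup I_n/n=\infty$, and the same holds for $d_G(e,Z_n)/n$ if $\mathbb E[d_G(e,X_1)]=\infty$.

If instead $\mathbb E[d_G(e,X_1)]<\infty$, then $d_G(e,Z_n)/n$ converges to a finite constant $\ell_G$. Were $\ell_G$ positive, Theorem 1.2 would give $I_n/n\to\ell_G$, a contradiction. So $\ell_G=0$ and $\limsup\Delta_n/n=\infty$, which (1.2) excludes under the hypothesis of Theorem 1.1. □

**4. Groups that are not locally small.**

4.1. *Relative volume growth.* We use the following case of a theorem of Breuillard, Green and Tao ([4], Corollary 11.5).

*There are absolute constants $r_0,k_0$ with the following property. Let $S$ be a finite symmetric subset of a group, containing $e$, with $|S^r|\le r^3|S|$ for some $r\ge r_0$. Then $\langle S\rangle$ has a subgroup $N$ of index at most $k_0$, and $N$ has a finite normal subgroup with nilpotent quotient.*

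The next lemma also follows from much finer results of Tessera and Tointon [16]. We include a short derivation from the statement above.

LEMMA 4.1. *There is an absolute constant $c_0\in(0,1]$ such that, if $S$ is finite, symmetric, contains $e$ and generates a group which is not small, then $|S^r|\ge c_0r^3|S|$ for all $r\ge1$.*

PROOF. We begin with two observations.

(a) Let $\pi$ be a homomorphism, $V$ a finite set and $U$ a finite set contained in one fiber of $\pi$. Then $|V^mU|\ge|\pi(V)^m|\,|U|$. Taking for $U$ a largest fiber of $\pi|_V$, we get
$$\frac{|V^{m+1}|}{|V|}\ge\frac{|\pi(V)^m|}{|\pi(V)|}.$$

(b) Let $V\subset\mathbb Z^d$ be finite and symmetric, with $0\in V$. If $V$ spans a real space of dimension at least $j$, where $j\le3$, then its $10m$-fold sumset has at least $m^j|V|$ elements. Indeed, choose a basis $v_1,v_2,\ldots\in V$ of the span with maximal absolute determinant. By Cramer's rule, every point of $V$ has coordinates in $[-1,1]$ in this basis. The translates $V+3\sum_{i\le j}m_iv_i$, with $0\le m_i<m$, are therefore disjoint.

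Now let $N$ be a group which is not small and has a finite normal subgroup with nilpotent quotient. Let $V\ni e$ be a finite symmetric generating set of $N$. We claim that
$$|V^{51m}|\ge m^3|V|\qquad(m\ge1).\tag{4.1}$$
The group $N$ maps with finite kernel onto a torsion-free nilpotent group. This image is not $\mathbb Z^d$ with $d\le2$, since $N$ would then be small. Dividing by a term of the upper central series, we obtain a quotient $Q$ of $N$ which is either $\mathbb Z^d$ with $d\ge3$, or torsion-free nilpotent of class exactly two. By (a), it suffices to show that $|V^{50m}|\ge m^3|V|$ when $N=Q$.

In the abelian case, this follows from (b). In the other case, let $Z$ be the center of $Q$. Then $Z$ is free abelian, and $Q/Z$ is free abelian of rank at least two. Let $\bar V$ be the image of $V$ in $Q/Z$, and let $U=V^4\cap Z$. The set $U$ contains a nontrivial commutator. It also contains a translate of each fiber of $V\to\bar V$, so $|U|\ge|V|/|\bar V|$. By (a) and (b),
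$$|V^{50m}|\ge|\bar V^{10m}|\,|U^{10m}|\ge m^2|\bar V|\cdot m|U|\ge m^3|V|.$$
This proves (4.1).

If $|S^r|>r^3|S|$ for all $r\ge r_0$, the lemma holds with $c_0=r_0^{-3}$. Otherwise, let $N$ be the subgroup given by [4]. It is not small. The set $V=S^{2k_0}\cap N$ generates $N$ by Schreier's lemma, and $|V|\ge|S|/k_0$ by the pigeonhole principle. Then (4.1) gives $|S^{102k_0m}|\ge m^3|S|/k_0$ for all $m$. The lemma follows because $|S^r|$ is nondecreasing in $r$. □

4.2. *A uniform bound on Green functions.* The following inequality is in the spirit of Kesten's concentration inequality on the line [14], and of the gap for escape probabilities proved by Tessera and Tointon [17]. The passage from volume growth to a Nash inequality follows the method of Coulhon and Saloff-Coste [5].

PROPOSITION 4.2. *There is an absolute constant $\kappa$ with the following property. Let $\eta\in(0,1]$, and let $\rho$ be a probability measure on a countable group such that $\rho(\Lambda)\le1-\eta$ for every small subgroup $\Lambda$. Then, for every $x$,*
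$$\sum_{j\ge1}\rho^j(x)\le\frac\kappa\eta\|\rho\|_\infty.$$

PROOF. Put $\theta=\|\rho\|_\infty$. For a function $f$, let $f^s(x)=f(xs)$ and
$$\mathcal E(f)=\langle f,f-f*\rho\rangle=\frac12\sum_s\rho(s)\|f^s-f\|_2^2.$$
This identity does not require $\rho$ to be symmetric. We first show that, if $f$ is a probability measure with $v=\|f\|_2^2\le\theta$, then
$$\mathcal E(f)\ge c_1\eta\,v\,(v/\theta)^{2/3}\tag{4.2}$$
for an absolute constant $c_1\in(0,1]$.

Suppose that an integer $r\ge1$ satisfies $\mathcal E(f)\le\eta v/(4r^2)$, and set
$$S=\{s:\|f^s-f\|_2^2\le v/r^2\}.$$
This set is symmetric and contains $e$. By the triangle inequality, each $s\in S^r$ satisfies $\|f^s-f\|_2^2\le v$, that is, $\langle f,f^s\rangle\ge v/2$. Since $\sum_s\langle f,f^s\rangle=1$, we get $|S^r|\le2/v$.

On the other hand, Markov's inequality gives $\rho(S)\ge1-\eta/2$. So $\langle S\rangle$ is not small, and $|S|\ge1/(2\theta)$. Lemma 4.1 now yields $r^3\le4\theta/(c_0v)$. Consequently, the assumed bound on $\mathcal E(f)$ fails for
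$$r=\big\lfloor(4\theta/(c_0v))^{1/3}\big\rfloor+1\le2\,(4\theta/(c_0v))^{1/3},$$
and (4.2) follows.

For $t\ge0$, let
$$f_t=e^{-t}\sum_{j\ge0}\frac{t^j}{j!}\rho^{j+1},\qquad v(t)=\|f_t\|_2^2.$$
Then $v(0)\le\theta$ and $v'(t)=-2\mathcal E(f_t)\le0$. By (4.2), the derivative of $(v/\theta)^{-2/3}$ is at least $c_1\eta$. Hence $v(t)\le\theta(1+c_1\eta t)^{-3/2}$. By the Cauchy–Schwarz inequality, $\|f_t*f_t\|_\infty\le v(t)$, and so
$$\sum_{j\ge2}\rho^j(x)=2\int_0^\infty(f_t*f_t)(x)\,dt\le\frac{4\theta}{c_1\eta}.$$
The term $j=1$ contributes at most $\theta$. □

4.3. *Proof of* (3.2) *when $\Gamma$ is not locally small.* Subgroups of small groups are small. Hence some finite set $F\subset\operatorname{supp}\mu$ generates a group which is not small. Put $\eta=\frac12\min_{x\in F}\mu(x)$.

No coset of a small subgroup $\Lambda$ contains $F\cup\{e\}$. Therefore $\hat\mu(x\Lambda)\le1-\eta$ for all $x$, and (3.1) gives $\rho(\Lambda)\le1-\eta$. By Proposition 4.2,
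$$g_\rho(B)\le1+\kappa\theta|B|/\eta\le1+2\kappa/\eta.$$
This completes the proofs of Proposition 3.2 and Theorem 1.1. □

**5. Examples.**

5.1. *Rare long jumps and proof of Theorem* 1.4(i). Let $\lambda$ be a symmetric probability measure with full support. Since $\Gamma$ is infinite, $\|\lambda^j\|_\infty\to0$.

Set $L_0=1$. For $k\ge1$, put $M_k=2^kL_{k-1}$, and choose a finite set $A_k$ with $\lambda^j(A_k)\ge1-4^{-k}$ for all $j\le M_k$. Then choose $L_k\ge4^kM_k$ so large that
$$\mu_k=\frac1{L_k}\sum_{j=1}^{L_k}\lambda^j\quad\text{satisfies}\quad\|\mu_k\|_\infty\le\frac{4^{-k}}{|A_k|}.$$
Let $\mu=\sum_{k\ge1}2^{-k}\mu_k$. We think of each step as having a *level* $k$, chosen with probability $2^{-k}$, and a *length* $j$, uniform in $\{1,\dots,L_k\}$.

Given that the largest level among the first $n$ steps is $k$, the probability that $Z_n=e$ is at most $4^{-k}$. Thus
$$g(e)\le1+\sum_{k\ge1}4^{-k}\sum_{n\ge1}(1-2^{-k})^n\le2,$$
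and the walk is transient.

For $k\ge2$ and $1\le n\le2^k$, let $\Omega_{k,n}$ be the event that one of the first $n$ steps has level $k$ and the other $n-1$ have smaller levels. Its probability is $n2^{-k}(1-2^{1-k})^{n-1}$, which lies between $n2^{-k}/16$ and $n2^{-k}$. On this event, the other steps have total length at most $M_k$. The conditional law of $Z_n$ therefore dominates
$$\mu_k'=\frac1{L_k}\sum_{M_k<j\le L_k}\lambda^j,$$
a measure of mass at least $1-4^{-k}$. Summing over $n\le2^k$ gives $g\ge2^k\mu_k'/32$.

We also have $\mu_k'(A_k)\le4^{-k}$ and $\mu^n(A_k^c)\le n2^{1-k}+4^{-k}\le3n2^{-k}$. For $M>0$, it follows that
$$\mu_k'\{x:\mu^n(x)>Mn2^{-k}\mu_k'(x)\}\le4^{-k}+3/M.$$
Since $e^{\Delta_n}\ge R_n/2$, we conclude that
$$\mathbb P\Big[e^{\Delta_n}<\frac{4^k}{64Mn}\ \Big|\ \Omega_{k,n}\Big]\le2\cdot4^{-k}+\frac3M.\tag{5.1}$$

Given $n\ge1$ and $u\ge0$, take $M=12$ and the least $k$ with $4^k\ge768\,e^un^2$. Then $k\ge2$ and $n\le2^k\le56\,e^{u/2}n$, so (5.1) gives
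$$\mathbb P[\Delta_n\ge\ln n+u]\ge n2^{-k}/32\ge ce^{-u/2}.$$

For the almost sure statement, let $n_k=\lfloor2^k/k\rfloor$. Consider the events that some step with index in $(n_{k-1},n_k]$ has level $k$. They are independent, and their probabilities are asymptotic to $1/(2k)$. The probability that at least two of the first $n_k$ steps have level at least $k$ is at most $4/k^2$. Hence, almost surely, $\Omega_{k,n_k}$ occurs infinitely often.

Apply (5.1) with $M=(\ln k)^2$. Since $\mathbb P[\Omega_{k,n_k}]\le1/k$, the probabilities that $\Omega_{k,n_k}$ and the exceptional event in (5.1) both occur are summable. Thus, infinitely often,
$$e^{\Delta_{n_k}}\ge\frac{n_kk^2}{64(\ln k)^2}.$$
As $\ln k=\ln\ln n_k+O(1)$, the proof is complete. □

5.2. *Barely transient walks and proof of Theorem* 1.4(ii) *and* (iii). Let $\Gamma$ be infinite and locally small. Every finitely supported symmetric walk on $\Gamma$ is then recurrent (see Woess [18], Theorem 3.24). We construct $\mu$ as an increasing limit of subprobability measures $m_k$ of mass $1-q_k$, starting from $m_0=0$ and $q_0=1$. Write $g_k=\sum_{t\ge0}m_k^t$, a measure of mass $1/q_k$.

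*Construction.* Enumerate $\Gamma$ as $y_1,y_2,\dots$. At stage $k\ge1$, put $q=q_{k-1}$, choose a number $a_k\in[0,1]$ to be specified later, and set
$$s_k=\max\{2^{k+1}/q,\ \exp(q^{-1/2}),\ \exp(a_k/q)\}.$$
Let $E_k$ be the first set of the form $\{y_1^{\pm1},\dots,y_i^{\pm1}\}$ with at least $s_k$ elements, so that $s_k\le|E_k|\le2s_k$. Let $u_k$ be the uniform measure on $E_k$, and let $\theta_k=1/|E_k|$.

The function $b\mapsto\sum_t(m_{k-1}+bu_k)^t(e)$ is continuous on $[0,q)$. By recurrence, it tends to infinity as $b\uparrow q$. We may therefore choose $b_k\in(0,q)$ so that $m_k=m_{k-1}+b_ku_k$ satisfies
$$g_k(e)=g_{k-1}(e)+2^{-k}.$$
The identity $g_k-g_{k-1}=b_k\,g_{k-1}*u_k*g_k$ gives $2^{-k}\le\theta_k/q_k$. Hence
$$q_k\le2^k\theta_k\le q_{k-1}/2.$$
In particular, $q_k\le2^{-k}$, $b_k\ge q_{k-1}/2$ and $\theta_{k+1}\le\theta_k$. So $\mu=\sum_kb_ku_k$ is a symmetric probability measure of full support, and $g(e)=\lim g_k(e)=2$.

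The entropy of $\mu$ lies between $\sum b_k\ln|E_k|$ and $\sum b_k\ln|E_k|-\sum b_k\ln b_k$. By the choice of $s_k$ and the bounds $q_{k-1}/2\le b_k\le q_{k-1}\le2^{1-k}$,
$$H(\mu)<\infty\iff\sum_ka_k<\infty.\tag{5.2}$$

*The Green distance.* Fix a large $k$ and write $q=q_{k-1}$. Conditioning on which measures $u_j$ are used by the steps, we see that
$$0\le\mu^t-m_{k-1}^t\le\theta_k\quad\text{pointwise, for every }t.\tag{5.3}$$
Let $N=2\lceil q^{-2}\rceil$ and $f=\sum_{t\ge N}\mu^t\le g$. Each function $\mu^{2j}+\mu^{2j+1}=\mu^j*(\delta_e+\mu)*\mu^j$ is positive definite, so $f\le f(e)$. Since $g(e)-g_{k-1}(e)=2^{1-k}$, (5.3) gives, for large $k$,
$$f(e)\ge2^{1-k}-N\theta_k\ge3\cdot2^{-k-1}.$$
By symmetry and (5.3),
$$\mathbb E[f(e)-f(Z_n)]=\sum_{t=N}^{N+n-1}\mu^t(e)\le n(e^{-Nq}+\theta_k)\le2n\exp(-q^{-1/2}).$$
If $g(Z_n)<2^{-k}$, then $f(e)-f(Z_n)>2^{-k-1}\ge q/4$. Markov's inequality and a union bound give
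$$\mathbb P[g(Z_n)<2^{-k}\text{ for some }n\le q^{-2}]\le8q^{-5}\exp(-q^{-1/2}),$$
which is summable in $k$. Almost surely, then, $d_G(e,Z_n)\le(k+1)\ln2$ for all large $k$ and all $n\le4^{k-1}$. That is,
$$d_G(e,Z_n)=O(\ln n)\quad\text{almost surely}.\tag{5.4}$$
Taking $a_k=1$ for all $k$ and using (5.2) proves (ii).

*Finite entropy.* For (iii), we may assume that $\psi(n)\ge\sqrt n$. We select a sequence of stages as the construction proceeds. Suppose that $j-1$ stages have been selected before stage $k$, and put $q=q_{k-1}$. We select stage $k$ if
$$j\,\psi(\lfloor j/q\rfloor)\le2^{-j}/q.$$
In that case we set $a_k=2^{-j}$ and $n_j=\lfloor j/q\rfloor$. Otherwise we set $a_k=0$. Since $q_k\to0$ and $\psi(n)=o(n)$, infinitely many stages are selected. By (5.2), $H(\mu)<\infty$.

Let $k$ be the $j$th selected stage. The measure $m_{k-1}^{n_j}$ has mass $(1-q)^{n_j}\le e^{1-j}$, and the set $\{x:\mu^{n_j}(x)\ge\theta_k^{1/2}\}$ has at most $\theta_k^{-1/2}$ elements. By (5.3),
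$$\mathbb P[\mu^{n_j}(Z_{n_j})\ge\theta_k^{1/2}]\le e^{1-j}+\theta_k^{1/2},$$
which is summable in $j$. Almost surely, for all large $j$,
$$I_{n_j}\ge\tfrac12\ln|E_k|\ge\frac{a_k}{2q}\ge\frac j2\,\psi(n_j).$$
Together with (5.4), this proves (iii). □

REMARK 5.1. Both ends of the range in Theorem 1.1 occur for simple random walks. On $\mathbb Z^d$ with $d\ge3$, the quantities $\mu^n(Z_n)$ and $g(Z_n)$ are of order $n^{-d/2}$ and $n^{1-d/2}$ in probability, so $\Delta_n-\ln n$ is tight.

On the free group of rank $r\ge2$, we have $d_G(e,x)=|x|\ln(2r-1)$, and $\mu^n$ is constant on spheres. Hence $\mathbb E[\Delta_n]$ differs by a bounded amount from the entropy of the integer $|Z_n|$. This integer has variance $O(n)$, so its entropy is at most $\frac12\ln n+O(1)$. With Lemma 3.1, we get $\mathbb E[\Delta_n]=\frac12\ln n+O(1)$.
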